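\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}
\title[Theta-distinguished representations]{Theta-distinguished representations of $\GL_n$: multiplicity one, standard modules and products of ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\theta$ and $\theta'$ be exceptional representations of the metaplectic double cover of $p$-adic $\GL_n$. We prove that every irreducible representation occurs at most once as a quotient of $\theta\otimes\theta'$, and that those which occur have orthogonal Langlands parameters. More precisely, a standard module is distinguished exactly when its parameter is orthogonal, and the invariant form is then unique. We also determine the distinguished irreducible products of ladder representations. This class contains the generic representations, treated by Kaplan, as well as the whole unitary dual.
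\end{abstract}

\section{Introduction}
Let $F$ be a finite extension of $\mathbb{Q}_p$ and $\GL_n=\GL_n(F)$. We consider the exceptional representations of Kazhdan and Patterson \cite{KP} of the double cover $\widetilde{\GL}_n$, normalized as in Section~\ref{sec:exc}. A representation $\tau$ of $\GL_n$ is \emph{distinguished} if
\[
\Hom_{\GL_n}(\theta\otimes\theta',\tau^\vee)\neq0
\]
for some pair $\theta,\theta'$ of them. Kaplan \cite{K3} determined the irreducible generic distinguished representations. In terms of the local Langlands correspondence, they are the generic representations whose parameter is orthogonal, that is, preserves a nondegenerate symmetric form.

Our first result applies to all parameters. Write $\phi(\tau)$ for the parameter of an irreducible representation $\tau$, and $\lambda(\tau)$ for the standard module with Langlands quotient $\tau$.

\begin{theorem}\label{thm:standard}
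Let $\tau$ be any irreducible representation of $\GL_n$. Then $\lambda(\tau)$ is distinguished if and only if $\phi(\tau)$ is orthogonal. For every pair $\theta,\theta'$,
\[
\dim\Hom_{\GL_n}(\theta\otimes\theta',\lambda(\tau)^\vee)\leq1.
\]
\end{theorem}

Since $\tau^\vee\subset\lambda(\tau)^\vee$, we obtain the following.

\begin{corollary}\label{cor:multone}
For every irreducible $\tau$, $\dim\Hom_{\GL_n}(\theta\otimes\theta',\tau^\vee)\leq1$. If $\tau$ is distinguished, then $\phi(\tau)$ is orthogonal, and in particular $\tau$ is self-dual.
\end{corollary}

For non-generic $\tau$, orthogonality of $\phi(\tau)$ is not sufficient. Our second result gives the exact condition for every representation that is irreducibly induced from ladder representations (see Section~\ref{sec:ladder}). A proper ladder $L(\Delta_1,\ldots,\Delta_t)$ is attached to a chain of segments, each preceding the previous one. If it is self-dual, then $\Delta_1\cup\ldots\cup\Delta_t$ is a self-dual segment, and we put
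\[
\varepsilon(L(\Delta_1,\ldots,\Delta_t))=(-1)^{t-1}\varepsilon(\Delta_1\cup\ldots\cup\Delta_t).
\]
Here $\varepsilon(\Delta)$ is $1$ or $-1$ according as the square-integrable representation attached to $\Delta$ has an orthogonal or a symplectic parameter.

\begin{theorem}\label{thm:ladders}
Let $\tau=\tau_1\times\ldots\times\tau_m$ be irreducible, where each $\tau_i$ is a proper ladder. Then $\tau$ is distinguished if and only if the factors can be renumbered so that, for some $m_0\geq0$,
\begin{enumerate}[leftmargin=*]
\item $\tau_{2i}\cong\tau_{2i-1}^\vee$ for $1\leq i\leq m_0$;
\item $\tau_i$ is self-dual and $\varepsilon(\tau_i)=1$ for $i>2m_0$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{K3} is the case where each $\tau_i$ consists of one segment. Next let $u(\Delta,k)=L(\nu^{(k-1)/2}\Delta,\ldots,\nu^{(1-k)/2}\Delta)$, where $\nu=|\det|$. This is a proper ladder, and $\varepsilon(u(\Delta,k))=\varepsilon(\Delta)$ when $\Delta$ is self-dual. By Tadi\'c \cite{T}, every irreducible unitary representation is a product of such ladders. Hence the next corollary covers the unitary dual.

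\begin{corollary}\label{cor:unitary}
An irreducible product $u(\Delta_1,k_1)\times\ldots\times u(\Delta_m,k_m)$ is distinguished if and only if $\bigoplus_{i:k_i=k}\phi(\Delta_i)$ is orthogonal for every $k$.
\end{corollary}

For example, let $\Delta$ be the segment of the Steinberg representation of $\GL_2$. The unitary representation $u(\Delta,2)$ of $\GL_4$ has an orthogonal parameter, but it is not distinguished. So the converse of Corollary~\ref{cor:multone} is false.

We do not classify all irreducible distinguished representations. Outside the class of Theorem~\ref{thm:ladders} we obtain necessary conditions only, namely Corollary~\ref{cor:multone} and Theorem~\ref{thm:core}. The latter attaches to a distinguished representation a family of smaller ones, which we call its cores. It is the main tool in the proof of Theorem~\ref{thm:ladders}.

The study of $\theta\otimes\theta'$ began with Savin \cite{S}, for $n=3$, and with the work of Bump and Ginzburg \cite{BG} on the symmetric square $L$-function. Kable \cite{Kb} proved uniqueness of the invariant form for representations in general position, and Yamana \cite{Y} proved it for unitary representations. To our knowledge the general case was open. Yamana also treated distinction of square-integrable representations. Kaplan and Yamana \cite{KY} determined the distinguished summands of the discrete automorphic spectrum, and constructed local invariant forms on a family of induced representations.

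The closest models for our results concern the pair $(\GL_n(E),\GL_n(F))$, with $E/F$ quadratic. There Matringe \cite{Ma} treated unitary representations. Gurevich \cite{G} treated standard modules and ladders, and proved uniqueness for standard modules without repeated segments. Gurevich, Ma and Mitra \cite{GMM} treated products of mutually unlinked ladders. Theorem~\ref{thm:ladders} needs no such hypothesis on the factors.

Several ideas below are borrowed. Our construction of invariant forms on a single ladder is the one of \cite{G}. The recursion in Lemma~\ref{lem:derivative} is of the kind used in \cite{BG,Kb,Y}, and its application to Speh representations follows \cite{Ma}. Lemma~\ref{lem:extremal} is a weighted form of the maximal Jacquet module argument of Jantzen \cite{J} and M\'inguez \cite{Mi}. Similar statements appear in the theory of Mirkovi\'c--Vilonen polytopes \cite{BKT,TW}.

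Section~\ref{sec:prelim} fixes the notation and states the results we quote, notably Kaplan's computation of the Jacquet modules of $\theta$. The reduction lemmas are in Section~\ref{sec:jacquet}, and the theorems are proved in Section~\ref{sec:dist}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Representations}
Representations are smooth and complex. We allow the trivial group $\GL_0$, and say that a representation of $\GL_n$ has degree $n$. Normalized parabolic induction is denoted by $\times$. The normalized Jacquet functor for the upper triangular parabolic subgroup of type $(k,l)$ is $r_{k,l}$. A representation is \emph{glued} from the successive quotients of any finite filtration. For the facts in this subsection see \cite{BZ,Z}.

If $\alpha\otimes\beta$ is an irreducible subquotient of some $r_{k,l}(\tau)$, we call $\alpha$ a \emph{left piece} and $\beta$ a \emph{right piece} of $\tau$. A piece is \emph{nonempty} if its degree is positive. The right pieces of $\tau^\vee$ are the contragredients of the left pieces of $\tau$. By the Geometric Lemma, a Jacquet module of $\tau_1\times\tau_2$ is glued from the representations $(\alpha_1\times\alpha_2)\otimes(\beta_1\times\beta_2)$ of the right degrees, with $\alpha_i\otimes\beta_i$ running over the composition factors of the Jacquet modules of $\tau_i$. If $\tau,\alpha,\beta$ are irreducible and $\tau\subset\alpha\times\beta$, then $\tau$ is a quotient of $\beta\times\alpha$.

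The cuspidal support $\supp\tau$ is a multiset. Every representation of finite length is a direct sum according to the cuspidal supports of its subquotients. For a supercuspidal $\rho$, let $e(\rho)$ be the real number such that $\nu^{-e(\rho)}\rho$ is unitary. A \emph{line} is a set $\{\nu^j\rho:j\in\mathbb{Z}\}$, and we label its points by their exponents $e$. On a self-dual line the contragredient is $x\mapsto-x$, and the labels form $\mathbb{Z}$ or $\frac12+\mathbb{Z}$.

For a segment $\Delta=[a,b]$ on a line, $\delta(\Delta)$ is the associated essentially square-integrable representation, $\phi(\Delta)$ is its parameter, and $e(\Delta)=(a+b)/2$. The Jacquet modules of $\delta([a,b])$ are $\delta([c+1,b])\otimes\delta([a,c])$. We call $[c+1,b]$ an upper part and $[a,c]$ a lower part of $\Delta$. The segment $[a,b]$ \emph{precedes} $[a',b']$ on the same line if $a<a'\leq b+1$ and $b<b'$. For a multisegment $\m$, the standard module $\lambda(\m)$ is the product of the $\delta(\Delta)$, $\Delta\in\m$, ordered so that no segment precedes a later one. Its irreducible quotient is $L(\m)$, with parameter $\phi(\m)=\bigoplus_{\Delta\in\m}\phi(\Delta)$.

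The parameter $\phi(\m)$ is orthogonal if and only if $\m=\m^\vee$ and every self-dual $\Delta$ with $\varepsilon(\Delta)=-1$ has even multiplicity in $\m$. A self-dual segment of length $l$ has parameter $\phi(\rho)\otimes S_l$, where $\rho$ is self-dual and $S_l$ is the $l$-dimensional irreducible representation of $\mathrm{SL}_2(\C)$. Hence $\varepsilon(\Delta)$ depends only on the line $\ell$ of $\Delta$. We denote it by $\varepsilon(\ell)$, and note that $\varepsilon(\nu^{1/2}\ell)=-\varepsilon(\ell)$.

\subsection{Ladder representations}\label{sec:ladder}
A \emph{ladder} is a representation $\tau=L(\Delta_1,\ldots,\Delta_t)$, where the \emph{rows} $\Delta_i=[a_i,b_i]$ lie on one line, $a_1>\ldots>a_t$ and $b_1>\ldots>b_t$. It is \emph{proper} if $a_i\leq b_{i+1}+1$ for all $i<t$. Every ladder is the product of its \emph{components}, which are the proper ladders formed by the maximal runs of rows satisfying this inequality. Put $E(\tau)=\{b_1,\ldots,b_t\}$ and $B(\tau)=\{a_1,\ldots,a_t\}$.

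The \emph{cells} of $\tau$ are the pairs $(i,x)$ with $x\in\Delta_i$. Placing $(i,x)$ in row $i$ and column $x+i$ gives a skew diagram, which is connected exactly when $\tau$ is proper. The \emph{first column} is the one through $(1,b_1)$, and the \emph{last column} is the one through $(t,a_t)$.

We use two results on ladders.
\begin{enumerate}[label=(L\arabic*),leftmargin=*]
\item\label{L1} (\cite{KL}) The Jacquet modules $r_{k,l}(\tau)$ are the direct sums of the representations
\[
L([c_1+1,b_1],\ldots,[c_t+1,b_t])\otimes L([a_1,c_1],\ldots,[a_t,c_t])
\]
of the right degrees, where $c_1>\ldots>c_t$ and $a_i-1\leq c_i\leq b_i$. Empty rows are omitted.
\item\label{L2} (\cite{LM}, Theorem~1) If $\tau$ is proper, the kernel of $\lambda(\tau)\to\tau$ is the sum of the images of standard modules $\lambda(\m_i)$, $1\leq i<t$. Here $\m_i$ is obtained on replacing the rows $\Delta_i,\Delta_{i+1}$ by $[a_{i+1},b_i],[a_i,b_{i+1}]$.
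\end{enumerate}
By \ref{L1} we may regard pieces of $\tau$ as sets of cells. The left pieces are closed under union and intersection. The last row and the first column are left pieces, while the first row and the last column are right pieces.

\begin{claim}\label{claim:ends}
Let $\tau$ be a ladder and let $x$ be a point of its line.
\begin{enumerate}[leftmargin=*]
\item $\tau$ has a left piece with highest point $x$ if and only if $x\in E(\tau)$.
\item $\tau$ has a left piece with lowest point $x$ if and only if $x\in\supp\tau$ and $x-1\notin E(\tau)$.
\end{enumerate}
Dually, $\tau$ has a right piece with lowest point $x$ if and only if $x\in B(\tau)$, and one with highest point $x$ if and only if $x\in\supp\tau$ and $x+1\notin B(\tau)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:ends}]
The highest point of a left piece is some $b_i$, and the rows $\Delta_i,\ldots,\Delta_t$ form a left piece. This gives (1).

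If a left piece has lowest point $x$, then $c_i=x-1<b_i$ for some $i$. If also $b_j=x-1$, then $c_j=x-1$ with $j\neq i$, which is impossible. Conversely, assume $x\in\supp\tau$ and $x-1\notin E(\tau)$, and let $i$ be maximal with $b_i\geq x$. Then $a_i\leq x$, and $b_j<x-1$ for $j>i$. So $[x,b_i]$ is a left piece.
\end{proof}

\subsection{Exceptional representations}\label{sec:exc}
By an exceptional representation $\theta_n$ we mean one of the representations $\theta_{n,1,\gamma}$ of \cite{K3}, Section~2.5. For even $n$ there is only one. For odd $n$ they are the twists of any one of them by the characters $\eta$ of $F^*$ with $\eta^2=1$. Put
\[
\Omega_n=\begin{cases}\theta_n\otimes\theta_n&n\text{ even},\\ \bigoplus_{\eta^2=1}\theta_n\otimes\eta\theta_n&n\text{ odd},\end{cases}
\qquad \HH(\tau)=\Hom_{\GL_n}(\Omega_n,\tau^\vee),
\]
with $\Omega_0=\C$. Thus $\tau$ is distinguished if and only if $\HH(\tau)\neq0$. For odd $n$ the summands of $\Omega_n$ have distinct central characters, so at most one of them contributes when $\tau$ has a central character. The squares in the center of $\GL_n$ act trivially on $\Omega_n$.

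We quote the following results. Numbers in \cite{K1,K2,K3} refer to the arXiv versions. Let $P_n=\GL_{n-1}\ltimes V_n$ be the mirabolic subgroup and $\psi$ the standard character of $V_n$.

\begin{enumerate}[label=(E\arabic*),leftmargin=*]
\item\label{E1} (\cite{KP}; \cite{Kb}, Section~5; \cite{K3}, Claim~2.3 and Theorem~3.3) The contragredient of an exceptional representation is exceptional. Let $n\geq2$. As a representation of $\widetilde{\GL}_{n-1}$, the unnormalized Jacquet module $(\theta_n)_{V_n}$ is $\nu^{1/4}\theta_{n-1}$ if $n$ is odd, and $\bigoplus_{\eta^2=1}\nu^{1/4}\eta\theta_{n-1}$ if $n$ is even. As a representation of $\widetilde P_{n-1}$, $(\theta_n)_{V_n,\psi}$ is $\nu^{1/2}\theta_{n-2}$ for some $\theta_{n-2}$, with $V_{n-1}$ acting trivially.

\item\label{E2} (\cite{K3}, Lemma~4.2 and its proof) Let $n=k+l$. For $0\leq j\leq\min(k,l)$, let $L_j=\GL_{k-j}\times\GL_j\times\GL_{l-j}$, with $\GL_j$ embedded diagonally in the two middle blocks. Then $r_{k,l}(\Omega_n)$ is glued from representations $X_j$. Each $X_j$ is compactly induced from the product of $L_j$ with a unipotent group acting trivially, and for admissible $\tau_1,\tau_2$,
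\begin{equation}\label{eq:Xj}
\Hom(X_j,\tau_1^\vee\otimes\tau_2^\vee)\cong
\Hom_{L_j}\bigl(\xi_j,(r_{k-j,j}(\tau_1)\otimes r_{j,l-j}(\tau_2))^\vee\bigr).
\end{equation}
The representation $\xi_j$ is trivial on $\GL_j$. It is a finite sum of representations $(\theta_{k-j}\widetilde\otimes\theta_{l-j})\otimes(\theta'_{k-j}\widetilde\otimes\theta'_{l-j})$, where $\widetilde\otimes$ is Kable's metaplectic tensor. The squares in the centers of $\GL_{k-j}$ and $\GL_{l-j}$ act trivially on it. If $j=\min(k,l)$, then $\xi_j=\Omega_{|k-l|}$.

\item\label{E3} (\cite{K3}, Corollary~2.4 and Claim~4.1) If $\pi_1,\pi_2$ are irreducible and $\xi_j$ maps nontrivially to $\pi_1^\vee\otimes\pi_2^\vee$ under $\GL_{k-j}\times\GL_{l-j}$, then $\pi_1$ and $\pi_2$ are distinguished.

\item\label{E4} (\cite{K1}, Theorem~3; \cite{K3}, Theorem~4.4) A product of distinguished representations with central characters is distinguished. If $\tau$ is irreducible, then $\tau\times\tau^\vee$ is distinguished.

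\item\label{E5} (\cite{K3}, Theorem~1.1; \cite{K2}, Theorem~2) An irreducible generic representation is distinguished if and only if its parameter is orthogonal.
\end{enumerate}

In \cite{K2,K3}, statement \ref{E5} is expressed through poles of the symmetric square $L$-function, and Henniart \cite{H} gives the translation. One case is conditional in \cite{K3}: that a non-supercuspidal square-integrable representation with an orthogonal parameter and a nontrivial central character is distinguished. Claim~\ref{claim:sqr} below proves this case locally (compare \cite{Y}), so none of our results is conditional.

\section{Jacquet modules and derivatives}\label{sec:jacquet}

We first isolate a situation where only one term of \ref{E2} matters.

\begin{lemma}\label{lem:open}
Let $\pi$ be irreducible of degree $k\geq1$, and let $Y$ have finite length and degree $l$. Let $Y'$ be the direct summand of $r_{k,l-k}(Y)$ on which $\GL_k$ has cuspidal support $\supp\pi^\vee$, with $Y'=0$ if $l<k$. Assume $Y'\cong\pi^\vee\otimes Y_0$, where $Y_0$ may be zero.
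\begin{enumerate}[leftmargin=*]
\item If no nonempty left piece of $\pi$ is distinguished, then $\HH(\pi\times Y)$ embeds in $\HH(Y_0)$.
\item If all nonempty left pieces of $\pi$ have non-unitary central characters, then $\HH(\pi\times Y)\cong\HH(Y_0)$.
\end{enumerate}
The same holds for $Y\times\pi$, with right pieces in place of left pieces and the summand $Y_0\otimes\pi^\vee$ of $r_{l-k,k}(Y)$ in place of $Y'$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:open}]
By Frobenius reciprocity, $\HH(\pi\times Y)=\Hom(r_{k,l}(\Omega_{k+l}),\pi^\vee\otimes Y^\vee)$. Apply \ref{E2}. For $j=k$, the space \eqref{eq:Xj} consists of the forms on $\pi\otimes r_{k,l-k}(Y)\otimes\Omega_{l-k}$ invariant under the diagonal $\GL_k$ and under $\GL_{l-k}$. Only $Y'$ contributes, so this space is $\HH(Y_0)$. For $j<k$, \ref{E3} shows that \eqref{eq:Xj} vanishes unless $\pi$ has a distinguished left piece of degree $k-j$. This proves (1).

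For (2) it suffices to show that $\Ext^i(X_j,\pi^\vee\otimes Y^\vee)=0$ for all $i$ and all $j<k$. The isomorphism \eqref{eq:Xj} is a composition of the symmetry $\Hom(A,B^\vee)=\Hom(B,A^\vee)$, Frobenius reciprocity, and the adjunction between coinvariants and inflation. All the functors involved are exact, so \eqref{eq:Xj} also holds for $\Ext^i$. Take $z\in F^*$ with $|z|\neq1$. The central element $z^2I_{k-j}$ of $L_j$ acts trivially on $\xi_j$. On the other argument it is annihilated by a polynomial with no root of absolute value $1$. Hence all the $\Ext$ groups vanish.

The proof for $Y\times\pi$ is the same, with the two blocks interchanged.
\end{proof}

Let $\tau^{(k)}$ denote the $k$-th Bernstein--Zelevinsky derivative of $\tau$.

\begin{lemma}\label{lem:derivative}
If $\tau$ is irreducible of degree $n\geq1$, then
$\dim\HH(\tau)\leq\sum_{k=1}^n\dim\HH(\nu^{1/2}\tau^{(k)})$.
\end{lemma}
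\begin{proof}[Proof of Lemma~\ref{lem:derivative}]
The case $n=1$ is clear, so let $n\geq2$. For a representation $\sigma$ of $P_n$ and exceptional representations $\theta_n,\theta_{n-1}$, put
\[
T_n(\sigma)=\Hom_{P_n}(\sigma\otimes\theta_n\otimes\theta_{n-1},\nu^{1/4}),
\]
where $V=V_n$ acts trivially on $\theta_{n-1}$.

Since $\tau$ has a central character, $\HH(\tau)=\Hom_{\widetilde{\GL}_n}(\tau\otimes\theta_n,\theta_n'^\vee)$ for a single pair $\theta_n,\theta_n'$. By \ref{E1} there is a nonzero $\widetilde P_n$-map $\theta_n'^\vee\to\nu^{1/4}\theta_{n-1}^\vee$, for some $\theta_{n-1}$. Its kernel contains no nonzero $\widetilde{\GL}_n$-submodule, because $\theta_n'^\vee$ is irreducible. Composing with it therefore embeds $\HH(\tau)$ in $T_n(\tau)$.

Filter $\sigma$ and $\theta_n$ according to the two orbits of characters of $V$. By \cite{K3} (Lemma~2.2) we obtain an exact sequence, with unnormalized induction,
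\[
0\to\ind_{\widetilde P_{n-1}}^{\widetilde{\GL}_{n-1}}\bigl(\sigma_{V,\psi^{-1}}\otimes(\theta_n)_{V,\psi}\bigr)\to(\sigma\otimes\theta_n)_V\to\sigma_V\otimes(\theta_n)_V\to0.
\]
Apply $\Hom_{\GL_{n-1}}(-\otimes\theta_{n-1},\nu^{1/4})$. The middle term gives $T_n(\sigma)$. By \ref{E1}, $(\theta_n)_V\otimes\theta_{n-1}\cong\nu^{1/4}\Omega_{n-1}$ for both parities of $n$, so the right term gives $\HH(\sigma_V)$. The modulus character of $P_{n-1}$ is $\nu$, so the left term gives
\[
\Hom_{P_{n-1}}(\sigma_{V,\psi^{-1}}\otimes\nu^{1/2}\theta_{n-2}\otimes\theta_{n-1},\nu^{5/4})=T_{n-1}(\nu^{-1/2}\sigma_{V,\psi^{-1}}).
\]
In terms of the normalized functors of \cite{BZ}, this shows
\[
\dim T_n(\sigma)\leq\dim\HH(\nu^{1/2}\Psi^-\sigma)+\dim T_{n-1}(\Phi^-\sigma).
\]
Now iterate, using $\tau^{(k)}=\Psi^-(\Phi^-)^{k-1}\tau$ and the fact that $T_1(\sigma)$ is the dual space of $\sigma$.
\end{proof}

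\begin{corollary}\label{cor:speh}
Let $\tau=u(\Delta_1,k_1)\times\ldots\times u(\Delta_m,k_m)$ with all $e(\Delta_i)=0$. Put $\tau^\flat=u(\Delta_1,k_1-1)\times\ldots\times u(\Delta_m,k_m-1)$, omitting the factors with $k_i=1$. Then $\dim\HH(\tau)\leq\dim\HH(\tau^\flat)$. In particular, $\dim\HH(\tau)\leq1$ for irreducible tempered $\tau$.
\end{corollary}
\begin{proof}[Proof of Corollary~\ref{cor:speh}]
Both $\tau$ and $\tau^\flat$ are unitary and irreducible \cite{T}. By \ref{L1}, the generic right pieces of $u(\Delta,k)$ are the lower parts of its first row. Hence a nonzero $\nu^{1/2}u(\Delta,k)^{(j)}$ is the ladder formed by an upper part of $\nu^{k/2}\Delta$ and the rows of $u(\Delta,k-1)$. If $e(\Delta)=0$ and this upper part is nonempty, its exponent is positive. By the Leibniz rule, all subquotients of $\nu^{1/2}\tau^{(j)}$ then have non-unitary central characters, except for the highest derivative, where $\nu^{1/2}\tau^{(j)}=\tau^\flat$. Apply Lemma~\ref{lem:derivative}. In the tempered case $\tau^\flat$ has degree $0$.
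\end{proof}

A \emph{weight} is a real function $w$ on the set of irreducible supercuspidal representations. For an irreducible $\alpha$, let $w(\alpha)$ be the sum of $w$ over $\supp\alpha$. Put $w^\vee(\rho)=w(\rho^\vee)$.

\begin{lemma}\label{lem:extremal}
Let $\tau$ be irreducible of degree $n$. Let $h\geq0$ be the maximum of $w$ on the left pieces of $\tau$, and let $k$ be the least degree in which it is attained.
\begin{enumerate}[leftmargin=*]
\item The direct summand of $r_{k,n-k}(\tau)$ on which the first factor has weight $h$ is an irreducible representation $\alpha\otimes\beta$. Moreover $\tau\subset\alpha\times\beta$, and $w$ is positive on every nonempty right piece of $\alpha$.
\item Suppose $\tau=\tau_1\times\ldots\times\tau_m$ is a product of ladders. Each $\tau_i$ has a unique smallest left piece $\alpha_i$ on which $w$ is maximal. If $\beta_i$ is its complement, then $\alpha=\alpha_1\times\ldots\times\alpha_m$ and $\beta=\beta_1\times\ldots\times\beta_m$.
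\end{enumerate}
The mirror statements hold for right pieces.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:extremal}]
Let $\alpha\otimes\beta$ be an irreducible quotient of the summand, so that $\tau\subset\alpha\times\beta$. A left piece $\alpha'$ of $\alpha$ of degree less than $k$ is a left piece of $\tau$, whence $w(\alpha')<h$. This gives the assertion on right pieces of $\alpha$. If $\beta'$ is a left piece of $\beta$, then $\supp\alpha+\supp\beta'$ is the support of a left piece of $\tau$, whence $w(\beta')\leq0$. By the Geometric Lemma, $\alpha\otimes\beta$ is therefore the only term of $r_{k,n-k}(\alpha\times\beta)$ whose first factor has weight $h$. This proves (1).

For left pieces $A,A'$ of a ladder, $w(A\cap A')+w(A\cup A')=w(A)+w(A')$. So the left pieces maximizing $w$ are closed under intersection, and $\alpha_i$ exists. In the Geometric Lemma for $\tau_1\times\ldots\times\tau_m$, only the term $(\prod\alpha_i)\otimes(\prod\beta_i)$ has a first factor of weight $h$ and degree $k$.
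\end{proof}

We call $\alpha$ the \emph{$w$-extremal} left piece of $\tau$. It is empty exactly when $h=0$.

Two families of weights will be useful. Given $n$ and a point $x$ of a line $\ell$, let $w_x^\uparrow$ equal $1$ at $x$, $-n$ at the points of $\ell$ above $x$, and $0$ elsewhere. Define $w_x^\downarrow$ in the same way using the points below $x$. For a ladder on $\ell$ of degree at most $n$, $w_x^\uparrow$ is positive on a piece exactly when the highest point of that piece is $x$. Likewise $w_x^\downarrow$ detects the lowest point.

\begin{lemma}\label{lem:unique}
If an irreducible representation is a product of proper ladders, then the multiset of factors is unique.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:unique}]
Let $\tau$ be a counterexample of least degree. Among the proper ladders that have different multiplicities in two factorizations of $\tau$, choose $\sigma=L([a_1,b_1],\ldots,[a_t,b_t])$ of largest degree.

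Let $w$ be nonpositive on the left pieces of $\sigma$. By Lemma~\ref{lem:extremal}(2), the two factorizations of $\tau$ give two factorizations of $\beta$. The factors equal to $\sigma$ are unchanged. The factors of larger degree contribute equally to both sides, and the other factors cannot produce $\sigma$. Thus $\beta$ is again a counterexample. By minimality $\beta=\tau$, so $w$ is nonpositive on the left pieces of every factor. The same holds for right pieces.

Let $\pi$ be a factor, in either factorization, whose support contains the point $b_1$ of the line of $\sigma$. Let $a$ be the lowest point of $\pi$. Apply the last paragraph to $w_x^\uparrow$ and $w_x^\downarrow$, and use Claim~\ref{claim:ends}. We obtain $E(\pi)\subset E(\sigma)$ and $B(\pi)\subset B(\sigma)$. We also obtain, for $x\in\supp\pi$,
\[
x-1\in E(\sigma)\Rightarrow x-1\in E(\pi),\qquad x+1\in B(\sigma)\Rightarrow x+1\in B(\pi).
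\]
So $\supp\pi$ covers exactly the interval $[a,b_1]$, and
\[
E(\pi)=E(\sigma)\cap[a-1,\infty),\qquad B(\pi)=B(\sigma)\cap[a,\infty).
\]
Hence $\pi$ consists of the first $s$ rows of $\sigma$, for some $s$, and $a=a_s$. If $s<t$, then $b_{s+1}\geq a_s-1$ because $\sigma$ is proper, so $b_{s+1}\in E(\pi)$. This is false, and therefore $\pi=\sigma$.

It follows that in both factorizations the multiplicity of $\sigma$ is the multiplicity of $b_1$ in $\supp\tau$, a contradiction.
\end{proof}

\section{Distinguished representations}\label{sec:dist}

We begin with the case of \ref{E5} that is conditional in \cite{K3}. Suppose a segment of length $l$ has the orthogonal parameter $\phi(\rho)\otimes S_l$ and a nontrivial central character. Then $l$ is odd and $\phi(\rho)$ is orthogonal, so the following claim suffices.

\begin{claim}\label{claim:sqr}
Let $\rho$ be supercuspidal with an orthogonal parameter. Then, on the line of $\rho$, the representation $\delta_b=\delta([-b,b])$ is distinguished for every integer $b\geq0$.
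\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:sqr}]
The case $b=0$ is \cite{K2} (Theorem~2). For $b\geq1$ put $I=\nu^{-b}\rho\times\delta_{b-1}\times\nu^b\rho$. By Lemma~\ref{lem:open}(2) and induction, $\HH(I)\cong\HH(\delta_{b-1})\neq0$. The representation $I$ has length four, and by \cite{Z} (Section~2), $\delta_b$ is its quotient by the sum of
\[
L([1-b,b-1],[-b,-b])\times\nu^b\rho\quad\text{and}\quad\nu^{-b}\rho\times L([b,b],[1-b,b-1]).
\]
By \ref{L1}, $\nu^{-b}\rho$ is not a right piece of the first ladder, and $\nu^b\rho$ is not a left piece of the second. By Lemma~\ref{lem:open}, neither submodule is distinguished. Hence $\HH(\delta_b)=\HH(I)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
Let $\tau=L(\m)$, and let $\m_0$ consist of the segments of $\m$ with $e(\Delta)=0$. We prove
\begin{equation}\label{eq:reduction}
\HH(\lambda(\m))\cong\begin{cases}\HH(\lambda(\m_0))&\text{if $\m-\m_0$ is self-dual},\\0&\text{otherwise.}\end{cases}
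\end{equation}
This implies the theorem. Indeed $\lambda(\m_0)$ is irreducible and tempered, so $\dim\HH(\lambda(\m_0))\leq1$ by Corollary~\ref{cor:speh}. By \ref{E5}, the space is nonzero exactly when $\phi(\m_0)$ is orthogonal.

Assume $\m\neq\m_0$. Let $c>0$ be the largest value of $|e(\rho)|$ for $\rho$ in the support of $\m-\m_0$. Let $\m_+$ consist of the segments of $\m-\m_0$ whose highest point has exponent $c$. Let $\m_-$ consist of those whose lowest point has exponent $-c$. These multisegments are disjoint and not both empty. Put $\m'=\m-\m_+-\m_-$.

A segment of $\m$ reaching above $c$ lies in $\m_0$, so it also reaches below $-c$. Thus no segment of $\m_+$ precedes a segment of $\m$. Similarly, no segment of $\m$ precedes one of $\m_-$. Hence
\[
\lambda(\m)\cong\lambda(\m_+)\times\lambda(\m')\times\lambda(\m_-),
\]
and $\lambda(\m_\pm)$ are irreducible. All nonempty upper parts of segments of $\m_+$ have positive exponents. All nonempty lower parts of segments of $\m_-$ have negative exponents. So the condition on pieces in Lemma~\ref{lem:open}(2) holds for $\lambda(\m_+)$ on the left and for $\lambda(\m_-)$ on the right, whenever they are nonempty.

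Let $Y=\lambda(\m')\times\lambda(\m_-)$. A term in the Geometric Lemma for $Y$ is a choice of an upper part of each segment of $\m'+\m_-$. Consider a term in which these parts have total support $\supp\m_+^\vee$. This multiset has exponents in $[-c,c)$, and exactly $|\m_+|$ of its points have exponent $-c$, where $|\cdot|$ counts segments. An upper part of a segment of $\m_0$ that contains a point of exponent $-c$ also contains one of exponent $c$. So each of these $|\m_+|$ points comes from a segment of $\m_-$, and that segment is chosen in its entirety.

Suppose $\HH(\lambda(\m))\neq0$. By Lemma~\ref{lem:open} such a term exists, whence $|\m_+|\leq|\m_-|$. The mirror argument gives the reverse inequality. Therefore all of $\m_-$ is chosen, and $\supp\m_-\subset\supp\m_+^\vee$. The mirror argument again gives the reverse inclusion. A multisegment whose segments all begin at exponent $-c$ is determined by its support, so $\m_-=\m_+^\vee$.

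Conversely, assume $\m_-=\m_+^\vee$. Then the only term as above chooses all of $\m_-$ and nothing from $\m'$. So in Lemma~\ref{lem:open} we have $Y'\cong\lambda(\m_+)^\vee\otimes\lambda(\m')$, and $\HH(\lambda(\m))\cong\HH(\lambda(\m'))$. Now \eqref{eq:reduction} follows by induction.
\end{proof}

\begin{corollary}\label{cor:spehnec}
Let $\tau=u(\Delta_1,k_1)\times\ldots\times u(\Delta_m,k_m)$ with all $e(\Delta_i)=0$. If $\tau$ is distinguished, then $\phi_k=\bigoplus_{i:k_i=k}\phi(\Delta_i)$ is orthogonal for every $k$.
\end{corollary}
\begin{proof}[Proof of Corollary~\ref{cor:spehnec}]
By Corollary~\ref{cor:speh} and induction on the degree, $\phi_k$ is orthogonal for $k\geq2$. So the factors with $k_i\geq2$ contribute an orthogonal summand to $\phi(\tau)$, whose complement is $\phi_1$. Since $\phi(\tau)$ is orthogonal by Corollary~\ref{cor:multone}, so is $\phi_1$.
\end{proof}

We now obtain necessary conditions for arbitrary irreducible representations. Call a weight $w$ \emph{admissible} if $w+w^\vee\leq0$. Such a weight is nonpositive on every self-dual irreducible representation.

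\begin{theorem}\label{thm:core}
Let $\tau$ be irreducible and distinguished, and let $w$ be admissible. Let $\alpha\otimes\beta$ be as in Lemma~\ref{lem:extremal}.
\begin{enumerate}[leftmargin=*]
\item The $w^\vee$-extremal right piece of $\beta$ is $\alpha^\vee$. Write $\gamma_w(\tau)\otimes\alpha^\vee$ for the corresponding summand of the Jacquet module of $\beta$. Then the irreducible representation $\gamma_w(\tau)$, the \emph{core} of $\tau$, is distinguished.
\item Suppose $\tau=\tau_1\times\ldots\times\tau_m$ is a product of ladders. Then the $w$-extremal left piece and the $w^\vee$-extremal right piece of each $\tau_i$ are disjoint. If $\gamma_w(\tau_i)$ is the ladder that remains after removing both, then $\gamma_w(\tau)=\gamma_w(\tau_1)\times\ldots\times\gamma_w(\tau_m)$.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof of Theorem~\ref{thm:core}]
Keep the notation $h,k$ of Lemma~\ref{lem:extremal}. By Corollary~\ref{cor:multone}, $\tau$ is self-dual. Hence the maximum of $w^\vee$ on its right pieces is $h$, and it is first attained in degree $k$. If $k=0$ there is nothing to prove, so assume $k>0$.

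Since $\tau$ is a quotient of $\beta\times\alpha$, we have $\HH(\beta\times\alpha)\neq0$. The nonempty right pieces of $\alpha$ have positive weight. They are therefore not self-dual, and by Corollary~\ref{cor:multone} they are not distinguished. By Lemma~\ref{lem:open}(1), $\beta$ must have a right piece with support $\supp\alpha^\vee$. This piece has degree $k$, and $w^\vee$ takes the value $h$ on it.

Every right piece of $\beta$ is a right piece of $\tau$. So on $\beta$, too, the maximum of $w^\vee$ is $h$, first attained in degree $k$. By the mirror of Lemma~\ref{lem:extremal}, the corresponding summand of the Jacquet module of $\beta$ is an irreducible representation $\gamma\otimes\alpha'$. By the proof of Lemma~\ref{lem:open}(1), $\HH(\beta\times\alpha)$ embeds in
\[
\Hom_{\GL_k}(\alpha'\otimes\alpha,\C)\otimes\HH(\gamma).
\]
Thus $\alpha'\cong\alpha^\vee$ and $\HH(\gamma)\neq0$.

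For (2), we have $\beta=\prod\beta_i$, and the right pieces of $\beta_i$ are right pieces of $\tau_i$. The maxima of $w^\vee$ on the right pieces of the $\beta_i$ add up to $h$, and so do those for the $\tau_i$. Hence they agree for each $i$. The extremal right piece of $\beta_i$ thus contains that of $\tau_i$. The degrees add up to $k$ in both cases, so these pieces coincide. Now apply the mirror of Lemma~\ref{lem:extremal}(2) to $\beta$.
\end{proof}

We can now prove the classification.

\begin{proof}[Proof of Theorem~\ref{thm:ladders}]
We first show that the conditions are sufficient. As $\tau$ is irreducible, its factors may be permuted. By \ref{E4} it is enough to show that a self-dual proper ladder $\sigma=L([a_1,b_1],\ldots,[a_t,b_t])$ with $\varepsilon(\sigma)=1$ is distinguished. Here $a_i=-b_{t+1-i}$, and the line $\ell$ of $\sigma$ satisfies $\varepsilon(\ell)=(-1)^{t-1}$.

If $t$ is even, no row is self-dual. If $t$ is odd, only the middle row is, and its sign is $1$. So $\phi(\sigma)$ is orthogonal, and $\lambda(\sigma)$ is distinguished by Theorem~\ref{thm:standard}.

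Consider $\m_i$ as in \ref{L2}. It contains $[a_{i+1},b_i]$, whose dual is $[a_{t+1-i},b_{t-i}]$. The latter lies in $\m_i$ only if $t=2i$. In that case $[a_{i+1},b_i]$ is self-dual, has sign $\varepsilon(\ell)=-1$, and occurs once. So no $\phi(\m_i)$ is orthogonal, and no $\lambda(\m_i)$ is distinguished. By \ref{L2}, the invariant form on $\lambda(\sigma)$ factors through $\sigma$.

We turn to necessity. Let $\tau$ be distinguished. By Corollary~\ref{cor:multone} and Lemma~\ref{lem:unique}, its multiset of factors is stable under the contragredient. Let $S(\tau)$ be the set of self-dual proper ladders of sign $-1$ that have odd multiplicity among the factors. We must show that $S(\tau)=\emptyset$.

For a self-dual factor $\pi$ and an admissible $w$, let $\pi_w$ denote the self-dual component of $\gamma_w(\pi)$, if there is one. The following claims are proved at the end.

\begin{claim}\label{claim:parity}
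There is at most one such component, and $\varepsilon(\pi_w)=\varepsilon(\pi)$. The set $S(\gamma_w(\tau))$ consists of the ladders that equal $\pi_w$ for an odd number of $\pi\in S(\tau)$.
\end{claim}

Suppose that $\tau$ has least degree among the distinguished irreducible products of proper ladders with $S(\tau)\neq\emptyset$. By Theorem~\ref{thm:core},
\begin{equation}\label{eq:minimal}
S(\gamma_w(\tau))=\emptyset\quad\text{for every admissible $w$ that is positive on some left piece of $\tau$.}
\end{equation}
Let $c$ be the largest exponent in the supports of the members of $S(\tau)$. Among the members that reach $c$, choose $\sigma$ of largest degree, and let $\ell$ be its line.

\begin{claim}\label{claim:dominate}
An admissible weight that is nonpositive on the left pieces of $\sigma$ is nonpositive on the left pieces of every factor of $\tau$.
\end{claim}

\begin{claim}\label{claim:top}
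The ladder $\sigma$ is the only member of $S(\tau)$ that contains the point $c$ of $\ell$.
\end{claim}

\begin{claim}\label{claim:small}
The diagram of $\sigma$ is not a single row, a single column, or a $2\times2$ square.
\end{claim}

Granting these claims, we have $c>0$. Let $w$ equal $1$ at the point $c$ of $\ell$, $-1$ at the point $-c$, and $0$ elsewhere. Both $w$ and $-w$ are admissible.

The smallest left piece of $\sigma$ containing the cell $(1,c)$ is its first column. This does not contain $(t,-c)$, since $\sigma$ has at least two columns. The smallest left piece containing $(t,-c)$ is the last row, which does not contain $(1,c)$. The right pieces behave symmetrically. Thus $\sigma^+=\gamma_w(\sigma)$ is obtained by deleting the first and last columns of $\sigma$, and $\sigma^-=\gamma_{-w}(\sigma)$ by deleting its first and last rows. Each is empty or a self-dual proper ladder.

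By Claim~\ref{claim:top}, the other members of $S(\tau)$ are unchanged by $\gamma_{\pm w}$. So \eqref{eq:minimal} and Claim~\ref{claim:parity} show that $S(\tau)-\{\sigma\}$ is $\{\sigma^+\}$ when $\sigma^+$ is nonempty, and is empty otherwise. The same is true of $\sigma^-$. Hence $\sigma^+=\sigma^-$.

If both are empty, then $\sigma$ has two rows and two columns. Being connected and self-dual, it is the $2\times2$ square, contrary to Claim~\ref{claim:small}.

Otherwise $\sigma$ has at least three rows and three columns. Counting cells, its first row and first column have the same length. This length is at least $2$, because the diagram is connected. A row $\Delta_j$ that meets the first column has $b_j=b_1-j+1$ and $a_j\leq a_1-j+1$. So it is at least as long as the first row, and it meets the second column. By symmetry, a row that meets the last column meets the column next to it. Therefore $\sigma^+$ has $t$ rows, whereas $\sigma^-$ has $t-2$. This contradiction proves the theorem.

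\begin{proof}[Proof of Claim~\ref{claim:parity}]
By construction, $\gamma_w(\pi^\vee)=\gamma_w(\pi)^\vee$ for each factor $\pi$. So a pair of factors $\pi,\pi^\vee$ contributes evenly to the multiplicity of every self-dual ladder.

Let $\pi$ be self-dual with $t$ rows. The rows of $\gamma_w(\pi)$ are $[-c_{t+1-i},c_i]$, with $c_1>\ldots>c_t$ as in \ref{L1}, and some of them may be empty. If row $i$ is empty, then every earlier row begins above $c_i+1$ and every later row ends below $c_i$. So each component occupies an interval of row indices. The contragredient acts on indices by $i\mapsto t+1-i$. A self-dual component is therefore unique, and its number of rows is congruent to $t$ modulo $2$. It lies on the same line as $\pi$, so it has the same sign. The description of $S(\gamma_w(\tau))$ now follows from Theorem~\ref{thm:core}(2).
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:dominate}]
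Let $w$ be such a weight. Since $\sigma$ is self-dual, $\gamma_w(\sigma)=\sigma$. Suppose $\pi\in S(\tau)$ and $\pi_w=\sigma$. Then $\pi$ reaches $c$, so its degree is at most that of $\sigma$, which forces $\pi=\sigma$. By Claim~\ref{claim:parity}, $\sigma\in S(\gamma_w(\tau))$. By \eqref{eq:minimal}, $w$ is nonpositive on the left pieces of $\tau$, and hence on those of each factor.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:top}]
Let $\pi\in S(\tau)$ contain the point $c$ of $\ell$. The supports of $\pi$ and $\sigma$ both cover exactly $[-c,c]$. The weight $w_x^\uparrow$ is admissible for $x<0$, and $w_x^\downarrow$ is admissible for $x>0$. Claims~\ref{claim:dominate} and~\ref{claim:ends}, together with $c\in E(\pi)$, give
\begin{equation}\label{eq:inclusions}
E(\pi)\cap(-\infty,0)\subset E(\sigma),\qquad E(\sigma)\cap(-1,\infty)\subset E(\pi).
\end{equation}
Since $B(\pi)=-E(\pi)$, the multiplicity of $x$ in $\supp\pi$ is
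\[
d_\pi(x)=\#\{b\in E(\pi):b\geq x\}-\#\{b\in E(\pi):b<-x\},
\]
and similarly for $\sigma$. By \eqref{eq:inclusions}, $d_\pi(x)\geq d_\sigma(x)$ for $x\geq0$, hence for all $x$ by self-duality. The degree of $\sigma$ is maximal, so equality holds throughout.

Take for $x$ the least nonnegative point of $\ell$. Equality shows that $E(\pi)$ and $E(\sigma)$ agree on $[x,\infty)$ and on $(-\infty,-x)$. The only point that can remain is $-\frac12$, and both inclusions in \eqref{eq:inclusions} apply to it. Thus $E(\pi)=E(\sigma)$, and $\pi=\sigma$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:small}]
We show that in each of the three cases, every factor $\pi=L(\Delta_1,\ldots,\Delta_s)$ of $\tau$ has the form $u(\Delta,k)$ with $e(\Delta)=0$. Then $S(\tau)=\emptyset$ by Corollary~\ref{cor:spehnec}, a contradiction. Since $\pi^\vee$ is also a factor, Claim~\ref{claim:dominate} gives information on the right pieces of $\pi$ as well.

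Suppose $\sigma$ is a row. The admissible weight $-e$ is nonpositive on its left pieces. So $e\geq0$ on the left pieces of $\pi$, and $e\leq0$ on its right pieces. In particular $e(\Delta_s)\geq0\geq e(\Delta_1)$. This forces $s=1$ and $e(\Delta_1)=0$.

Suppose $\sigma$ is a column. The weight $e$ is nonpositive on its left pieces. So the mean exponent of the first column of $\pi$ is at most $0$, and that of its last column is at least $0$. If these columns were distinct, both endpoints of the first would exceed the corresponding endpoints of the last. Hence $\pi$ is a single column, of mean exponent $0$.

Suppose $\sigma=L([0,1],[-1,0])$. All its nonempty left pieces contain the self-dual point $0$. Given a supercuspidal $\rho\not\cong\rho^\vee$, let $w(\rho)=1$ and let $w=-n$ elsewhere, where $n$ is the degree of $\tau$. This weight is admissible and nonpositive on the left pieces of $\sigma$. So every one-cell left piece of $\pi$ is self-dual, and likewise every one-cell right piece.

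Write $\Delta_i=[a_i,b_i]$. By \ref{L1}, the one-cell left pieces of $\pi$ are $b_s$ and the $b_i$ with $b_{i+1}<b_i-1$. A line has at most one self-dual point, so $b_i=s-i$ for all $i$. Dually, $a_i=1-i$. Thus $\pi=u(\Delta,s)$ with $e(\Delta)=0$.
\end{proof}
\end{proof}

\end{document}
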